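\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
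\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Quantization and Dequantization of Weak Lie 2-Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an Etingof--Kazhdan theorem for 2-groups. By a quantum 2-group we mean a categorified multiplicative unitary: a deformed algebra $A$ with an automorphism of $A\otimes A$ that satisfies the pentagon equation up to a coherent inner automorphism. We show that quantum 2-groups, up to twist, are in bijection with formal weak Lie 2-bialgebras, up to isomorphism. In particular, every weak Lie 2-bialgebra is the classical limit of a quantum 2-group.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to quantize all weak Lie 2-bialgebras and to show that the quantization can be inverted. The model is the theorem of Etingof and Kazhdan \cite{EK}: every Lie bialgebra is the classical limit of a quantum group, and quantum groups are equivalent to Lie bialgebras over $\kk[[\hbar]]$. Chen, Sti\'enon and Xu \cite{CSX1} introduced weak Lie 2-bialgebras with a view to the same picture one categorical level higher (see also \cite{BSZ}), and they integrated the strict ones to Poisson 2-groups \cite{CSX2}. They left open what a quantum 2-group should be, and whether their objects can be quantized. We give an answer to both questions.

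Our definition follows Baaj and Skandalis \cite{BS}, who describe a quantum group by one invertible operator on $H\otimes H$ satisfying the pentagon equation. For a group, this operator is induced by $(a,b)\mapsto(a,ab)$. In finite dimensions, its data amount to a Hopf algebra with a Hopf module \cite{Da}. For a 2-group, the space $H$ of functions is replaced by a category of sheaves, here the modules over an algebra $A$. The operator becomes an automorphism $w$ of $A\otimes A$, and the pentagon equation holds up to a natural isomorphism:
\[ w_{23}w_{13}w_{12}=\Ad(u)\,w_{12}w_{23},\qquad u\in A\otimes A\otimes A. \]
The element $u$ satisfies one coherence relation. We call $(A,w,u)$ a quantum 2-group if it is a formal deformation of the solution attached to an abelian 2-group. The definition mentions no Lie bracket. Our main theorem is the following.
\emph{Quantum 2-groups, up to twist, are in bijection with formal solutions of the big bracket equation $\{\varepsilon,\varepsilon\}=0$, up to isomorphism.}
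Here $\varepsilon$ may contain all seven terms of \cite{CSX1}, together with one further homotopy, which the theorem shows to be unavoidable. It also follows that $A$ is always the Weyl algebra of the differential $\phi\colon\theta\to\fg$. Thus $A$ is noncommutative exactly when $\phi\neq0$.

Other candidates for quantum 2-groups include the Hopf categories of Crane and Frenkel \cite{CF}, the trialgebras of Pfeiffer \cite{Pf} and the strict quantum 2-groups of Majid \cite{Ma}. Finite semisimple Hopf categories are known to come from finite groups \cite{DY,Gr}. Chen and Girelli \cite{CG} obtain Lie 2-bialgebras as classical limits of their Hopf 2-algebras. The closest existence result is that of \cite{CPTVV}. A weak Lie 2-bialgebra is a 2-shifted Poisson structure, so formality of the little 3-disks operad deforms its Chevalley--Eilenberg algebra into an $E_3$-algebra; see \cite{KLS} for the first order. That construction produces an infinite hierarchy of operations on a complex. Ours classifies the solutions of two explicit equations in an ordinary associative algebra.

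The proof carries out, for 2-groups, the old idea of quantizing a Poisson group through its symplectic double groupoid \cite{LW,Za}. We first classify the Poisson analogues of $(A,w,u)$, by computing a cohomology similar to the pentagonal cohomology of \cite{BSV}. We then show that Kontsevich's formality morphism \cite{Ko} respects products of Poisson spaces on objects, morphisms and 2-morphisms at once. It therefore carries Poisson solutions bijectively to quantum ones.

\medskip
\textsc{Notations:} The ground field $\kk$ contains $\mathbb R$, and $\fg$, $\theta$ are finite dimensional vector spaces. Besides a degree, our objects carry an integer \emph{weight}. If $\fl=\bigoplus_j\fl_j$ is graded by weight, we put $\fl_+=\prod_{j\geq1}\fl_j$. We write $\Omega(\cdot)$ for polynomial forms on a simplicial set and $\Omega_p=\Omega(\Delta^p)$; forms have weight $0$. For a dg Lie algebra $\fl$, the simplicial set $\Sigma(\fl)$ has the Maurer--Cartan elements of $(\Omega_p\otimes\fl)_+$ as $p$-simplices. It is a Kan complex, and $\pi_0\Sigma(\fl)$ is the set of gauge classes of Maurer--Cartan elements of $\fl_+$. By the Goldman--Millson theorem, a weight preserving $L_\infty$ quasi-isomorphism induces a weak equivalence on $\Sigma$ \cite{Hi,DR}. All operads are nonsymmetric and have arities $n\geq2$.

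\section{Weak Lie 2-bialgebras}

\subsection{The big bracket}

Let $V=\theta\oplus\fg$, and consider the free graded commutative algebra on $V\oplus V^*$. As in \cite{CSX1}, the spaces $\fg,\theta^*$ have degree $-2$ and $\theta,\fg^*$ have degree $-1$. The big bracket $\{\cdot,\cdot\}$ is the biderivation of degree $3$ extending the pairing of $V$ with $V^*$.

A monomial has \emph{type} $(a,b)$ if it has $a$ factors in $V^*$ and $b$ factors in $V$. The monomials with $a,b\geq1$ span a graded Lie algebra $\fh$. We write $\fh^j$ for its part of degree $-3-j$. Thus
\[ \fh^0=\mathfrak{gl}(\fg)\oplus\mathfrak{gl}(\theta)\oplus(\wedge^2\fg^*\otimes\theta)\oplus(\fg^*\otimes\wedge^2\theta), \]
and $\fh^1$ is the sum of the following spaces.
\begin{center}
\begin{tabular}{l|l|l}
type & space & meaning\\\hline
$(1,1)$ & $\theta^*\otimes\fg$ & the map $\phi\colon\theta\to\fg$\\
$(2,1)$ & $\wedge^2\fg^*\otimes\fg$, \ $\fg^*\otimes\theta^*\otimes\theta$ & bracket, action\\
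$(1,2)$ & $\theta^*\otimes\wedge^2\theta$, \ $\fg^*\otimes\fg\otimes\theta$ & cobracket, coaction\\
$(3,1),(2,2),(1,3)$ & $\wedge^a\fg^*\otimes\wedge^b\theta$ & homotopies
\end{tabular}
\end{center}

Fix integers $\rho=(\rho_1,\rho_2,\rho_3)$ with $\rho_3>0$. We give $\fg^*$, $\theta$ and $\hbar$ the weights $\rho_1$, $\rho_2$ and $\rho_3$. Dual spaces have opposite weights.

\begin{defn}
A weak Lie 2-bialgebra is an element $\varepsilon\in\fh^1$ with $\{\varepsilon,\varepsilon\}=0$. A formal weak Lie 2-bialgebra is a solution of the same equation in $\fh^1[\hbar]_+$. Two formal ones are isomorphic if they are related by $\exp\{\xi,\cdot\}$ for some $\xi\in\fh^0[\hbar]_+$.
\end{defn}

The weak Lie 2-bialgebras of \cite{CSX1} are those whose homotopy of type $(2,2)$ is zero.

\begin{rmk}\label{rmk:weights}
The weights only specify a completion, and our proofs apply to every $\rho$. Two choices are of particular interest.

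For $\rho=(1,-2,3)$, the part $\varepsilon_{(b)}$ of $\varepsilon\in\fh^1$ with $b$ factors in $V$ has weight $4-3b$. So a formal weak Lie 2-bialgebra is a solution over $\kk[[\hbar]]$ in which $\varepsilon_{(b)}$ is divisible by $\hbar^{b-1}$. Modulo $\hbar$ it is an arbitrary weak Lie 2-algebra.

For $\rho=(1,1,3)$, a formal weak Lie 2-bialgebra is any solution over $\kk[[\hbar]]$ in which $\phi$ is divisible by $\hbar$.
\end{rmk}

\subsection{The pentagon complex}\label{sec:pentagon}

Let $R$ be $\kk$ or $\kk[s]/(s^2)$. Suppose that $\fd=(\fg\oplus\theta^*)\otimes R$ is a Lie algebra over $R$ in which both summands are subalgebras. Let $D$, $G$ and $K$ be the formal groups of $\fd$, $\fg$ and $\theta^*$. Then $D$ acts simply transitively on $B=D/K\times D/G$, preserving the associative product
\[ (x,y)(x',y')=(x,y'). \]
Put $Z_n=B^n/D$. For $1\leq i\leq m$, define $Z_{m+n-1}\to Z_m\times Z_n$ by
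\[ (z_1,\dots,z_{m+n-1})\mapsto\bigl((z_1,\dots,z_i\cdots z_{i+n-1},\dots,z_{m+n-1}),\ (z_i,\dots,z_{i+n-1})\bigr). \]
This map is an isomorphism, because an $n$-tuple has exactly one translate with a given product. The inverse maps $\circ_i$ make $Z$ an operad.

The \emph{pentagon complex} $C$ consists, in degree $n$, of the formal functions on $Z_n$ that vanish at the base point. Its differential is
\begin{equation}\label{eq:delta}
\delta f(z_1,\dots,z_{n+1})=f(z_2,\dots,z_{n+1})+\sum_{i=1}^n(-1)^if(\dots,z_iz_{i+1},\dots)+(-1)^{n+1}f(z_1,\dots,z_n).
\end{equation}
Let $\Lambda=\bigoplus_{a,b\geq1}\wedge^a\fg^*\otimes\wedge^b\theta\otimes R$. It is a subcomplex of the Chevalley--Eilenberg complex of $\fd$.

\begin{prop}\label{prop:vanEst}
There is a quasi-isomorphism $C\to\Lambda$. Up to homotopy, it is canonical, natural in $\fd$ with its decomposition, and compatible with reduction modulo $s$.
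\end{prop}

\begin{proof}
Let $P$ and $Q$ be the $U(\fd)$-modules of distributions on $D/K$ and $D/G$. Denote their counits by $\epsilon$, the kernels of the counits by $\bar P,\bar Q$, and the base points by $x_0,y_0$. The product of $B$ makes $J=P\otimes Q$ an algebra. Its unitalization $J^1$ acts on $R$ through $\epsilon\otimes\epsilon$. The bar complex $(J^{\otimes n})_{n\geq0}$, whose differential is dual to \eqref{eq:delta}, computes $\Tor^{J^1}(R,R)$.

The left module $P\cong J^1(x_0\otimes y_0)$ is projective, since $x_0\otimes y_0$ is idempotent. The module $J$ is a sum of copies of $P$, and $J\bar P=0$. Hence
\[ 0\to J\otimes\bar P\to J^1\otimes\bar P\to P\to R\to0 \]
is a projective resolution. Applying $R\otimes_{J^1}(\cdot)$ gives $Q\otimes\bar P\to\bar P\to R$, with maps $\epsilon\otimes\id$ and $0$. So the only homology in positive degrees is $H_2\cong\bar P\otimes\bar Q$. (For a finite version of this computation, compare \cite{Fi}.)

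This isomorphism can be chosen equivariant and natural. Indeed, the map
\[ [x\otimes y\,|\,x'\otimes y']\mapsto\epsilon(x)\epsilon(y')\,x'\otimes y \]
is equivariant and kills boundaries. For $x'\in\bar P$ and $y\in\bar Q$, it sends the cycle $[x_0\otimes y\,|\,x'\otimes y_0]$ to $x'\otimes y$. These cycles span $H_2$. For finite dimensional pointed spaces $P,Q$ over $\kk$ this follows by counting dimensions, and the general case follows by taking unions and extending scalars.

Since $B^n\cong D\times Z_n$, we conclude that $(J^{\otimes n})_{n\geq1}$ is a complex of free $U(\fd)$-modules whose only homology is $\bar P\otimes\bar Q$, in degree $2$. The continuous dual of the complex of formal differential forms
\[ \Omega^{\geq1}_{D/K}\,\widehat\otimes\,\Omega^{\geq1}_{D/G} \]
has the same two properties. Freeness holds because $B\cong D$, and the homology is given by the Poincar\'e lemma. Hence there is a $U(\fd)$-linear homotopy equivalence between the two complexes inducing the identity on $\bar P\otimes\bar Q$, and it is unique up to homotopy.

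Now apply $\Hom_{U(\fd)}(\cdot,R)$. The second complex gives the invariant forms of bidegree at least $(1,1)$, that is, $\Lambda$. The first gives the direct sum of $C$ and the complex of constants $R\xrightarrow{1}R\xrightarrow{0}R\xrightarrow{1}\cdots$, which is acyclic. The compatibilities follow from uniqueness.
\end{proof}

When $R=\kk$ and $\fd$ is abelian, we write $L_n$ for $Z_n$ and regard it as a vector space. Then $L_n=\fg\otimes E_n\oplus\theta^*\otimes F_n$, where $E_n$ and $F_n$ are copies of $\kk^n/\kk(1,\dots,1)$. In $x\circ_ix'$ the tuple $x'$ is translated so that its first entry is $x_i$. In $y\circ_iy'$ the tuple $y'$ is translated so that its last entry is $y_i$. The pairing
\[ \langle x,y\rangle=\sum_{j=1}^n(x_{j+1}-x_j)y_j\qquad(x_{n+1}=x_1) \]
satisfies $\langle x\circ_ix',y\circ_iy'\rangle=\langle x,y\rangle+\langle x',y'\rangle$. It is nondegenerate for $n=2$, hence for all $n$. We use it to identify the operads $F$ and $E^*$.

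\subsection{Polyvector fields over associahedra}

Let $\cK_n$ be the nerve of the poset of planar rooted trees with $n$ leaves and at least two inputs at each vertex. It is the subdivided associahedron of dimension $n-2$ \cite{St}. Grafting makes $\cK$ an operad. The face indexed by a tree is the product of the $\cK_m$ attached to its vertices.

Let $T$ be an operad in graded vector spaces with respect to direct sum, so that $\circ_i\colon T_m\oplus T_n\to T_{m+n-1}$. Denote by $\Gamma(T)$ the complex of sequences $S_n\in\Omega(\cK_n)\otimes T_n$ such that
\begin{equation}\label{eq:facet}
S_{m+n-1}=S_m+S_n\quad\text{on each facet }\cK_m\circ_i\cK_n.
\end{equation}
Here the two terms on the right are mapped to $T_{m+n-1}$ by $\circ_i$. Composition with $0\in T_2$ gives $n+2$ maps $T_n\to T_{n+1}$. Let $\delta$ be their alternating sum, ordered as in \eqref{eq:delta}.

\begin{lem}\label{lem:integration}
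For suitable orientations, $S\mapsto(\int_{\cK_n}S_n)_n$ is a quasi-isomorphism from $\Gamma(T)$ to $\bigl(\prod_nT_n[2-n],\delta\bigr)$.
\end{lem}

\begin{proof}
The integral of $S_m$ over $\cK_m\times\cK_n$ vanishes unless $n=2$. So Stokes' formula retains exactly the $n+2$ terms of $\delta$. Their signs are those of the linearized $A_\infty$ relations, that is, of the Hochschild differential.

Forms $S_2,\dots,S_{n-1}$ satisfying \eqref{eq:facet} define a form on $\partial\cK_n$, and this form extends to $\cK_n$. Hence $\Gamma(T)$ is the limit of a tower of surjections with kernels $\Omega(\cK_n,\partial\cK_n)\otimes T_n$. On each kernel, integration is a quasi-isomorphism onto $T_n[2-n]$. The lemma follows by passing to the limit.
\end{proof}

For a weight graded vector space $L$, let $\ft(L)$ be the Schouten algebra of polynomial polyvector fields on $L$ with coefficients in $\kk[\hbar]$. Functions have degree $-1$. Polyvector fields on different summands of $L\oplus L'$ commute. Therefore
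\[ \fL=\bigoplus_j\Gamma\bigl(\ft(L_\bullet)_j\bigr), \]
where $j$ runs over the weights, is a dg Lie algebra under the pointwise bracket. The sequence of constant functions $e=(n-1)_n$ is a central cocycle of degree $-1$.

\begin{prop}\label{prop:cohomology}
There is an isomorphism $H(\fL)\cong(\kk e\oplus\fh)[\hbar]$ preserving degrees and weights. Under it, the bracket of two elements of $\fh^0\oplus\fh^1$ is their big bracket.
\end{prop}

\begin{proof}
\emph{Step 1: the cohomology.}
Put $M=\fg^*\oplus\theta^*[-1]$ and $N=\theta\oplus\fg[-1]$. These are $V^*$ and $V$ with reversed parities. Up to the shift by one,
\[ \ft(L_n)=\Sym(M\otimes E_n^*\oplus N\otimes E_n)[\hbar], \]
and the Schouten bracket contracts $M$ with $N$ and $E_n^*$ with $E_n$. We choose the signs of the generators so that the pairing of $M$ with $N$ agrees with that of $V^*$ with $V$. Let $\Gamma(a,b)=\Gamma\bigl((E^*)^{\otimes a}\otimes E^{\otimes b}\bigr)$. Then
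\begin{equation}\label{eq:sub}
\bigoplus_{a,b\geq0}\bigl(\Gamma(a,b)\otimes M^{\otimes a}\otimes N^{\otimes b}\bigr)_{\mathfrak S_a\times\mathfrak S_b}[\hbar]
\end{equation}
is a dg Lie subalgebra of $\fL$. Its inclusion is a quasi-isomorphism by Lemma \ref{lem:integration}, since after integration only finitely many $n$ contribute to each degree.

By the same lemma, $H(\Gamma(0,0))=\kk e$. For $(a,b)\neq(0,0)$, replace $M,N$ in \eqref{eq:sub} by $\fg^*,\theta$. After integration we obtain a homogeneous part of the pentagon complex of the abelian Lie algebra $\fd$. Proposition \ref{prop:vanEst} computes its cohomology, naturally in $\fg$ and $\theta$. By Schur--Weyl duality, $\Gamma(a,b)$ is acyclic if exactly one of $a,b$ is zero. For $a,b\geq1$, its cohomology is a line in form degree $a+b-2$, on which $\mathfrak S_a\times\mathfrak S_b$ acts by the product of the sign characters.

The sign characters reverse the parities of $M$ and $N$. We thus obtain $H(\fL)\cong(\kk e\oplus\fh)[\hbar]$. We choose the generators of the lines so that on $\Lambda\subset\fh$ this is the identification given by Proposition \ref{prop:vanEst}.

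\emph{Step 2: the form of the bracket.}
Let $\alpha,\alpha'\in\fh$ have types $\sigma,\sigma'$. Write $\{\alpha,\alpha'\}=\{\alpha,\alpha'\}_1+\{\alpha,\alpha'\}_2$, where the first term contracts a factor of $\alpha$ lying in $V$, and the second a factor of $\alpha$ lying in $V^*$. The bracket of \eqref{eq:sub} splits in the same way. Each contraction of $N$ with $M$ is accompanied by an operation
\[ \Gamma(\sigma)\otimes\Gamma(\sigma')\to\Gamma(\sigma+\sigma'-(1,1)) \]
which does not depend on $\fg$ and $\theta$. The three cohomologies are lines, so the induced bracket on $\fh$ is
\begin{equation}\label{eq:lambda}
[\alpha,\alpha']=\lambda(\sigma,\sigma')\{\alpha,\alpha'\}_1+\lambda(\sigma',\sigma)\{\alpha,\alpha'\}_2
\end{equation}
for universal constants $\lambda$. To compute them we may take $\dim\fg$ and $\dim\theta$ large.

The line $H(\Gamma(1,1))$ is spanned by the constant sequence $\id\in E_n^*\otimes E_n$. An element of $\id\otimes M\otimes N$ acts on \eqref{eq:sub} only through its natural action on $M$ and $N$, which preserves their pairing. The quadratic elements of $\fh$ act in the same way under the big bracket. Hence there is a constant $\nu\neq0$ with
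\begin{equation}\label{eq:nu}
\lambda((1,1),\sigma)=\lambda(\sigma,(1,1))=\nu\quad\text{for all }\sigma.
\end{equation}

\emph{Step 3: cubic elements.}
Let $\mu$ lie in one of the four cubic summands of $\fh^1$. Over $R=\kk[s]/(s^2)$, the operator $s\{\mu,\cdot\}$ on $\wedge(\fg^*\oplus\theta)\otimes R$ is the Chevalley--Eilenberg differential of a Lie algebra $\fd$ as in Section \ref{sec:pentagon}. Identify $D/K$ with $\fg$ and $D/G$ with $\theta^*$ by the exponential maps. Identify $Z_n$ with $L_n$ by translating $(x_1,y_n)$ to the origin.

Pullback by a composition map of $Z$ is then pullback by the corresponding map of $L$, followed by $1+sv$. Here $v$ is a quadratic vector field. It is the product of $\mu$ with a tensor in the spaces $E,E^*$ that does not depend on $\mu$. By induction on the arity, choose vector field valued $0$-forms $f_n$ on $\cK_n$, of this same shape, such that
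\[ f_{m+n-1}=f_m+f_n+v\quad\text{on each facet}. \]
These conditions agree on intersections of facets because $Z$ is an operad. The sequence $S=(-df_n)_n$ is a cocycle of $\fL$. Its class is $c\mu$, where the constant $c$ depends only on the chosen summand.

The operators $1+sf_n$ identify the complex $\Gamma(\text{functions on }Z)$ with $\Gamma(\text{functions on }L)\otimes R$, equipped with the differential $d+s[S,\cdot]$. The connecting homomorphism of this complex, for the sequence $0\to s\kk\to R\to\kk\to0$, is $[c\mu,\cdot]$. By Lemma \ref{lem:integration} and Proposition \ref{prop:vanEst}, it agrees with the connecting homomorphism of $(\Lambda,s\{\mu,\cdot\})$. Thus
\[ c\,[\mu,\alpha]=\{\mu,\alpha\}\quad\text{for all }\alpha\in\wedge^a\fg^*\otimes\wedge^b\theta,\quad a,b\geq1. \]

Only the even factor of $\mu$ can be contracted with $\alpha$. Let $\tau$ be the type of $\mu$. If the even factor lies in $\fg$, we get $c\lambda(\tau,\sigma)=1$ for all $\sigma$. If it lies in $\theta^*$, we get $c\lambda(\sigma,\tau)=1$ for all $\sigma$. In either case $\sigma=(1,1)$ and \eqref{eq:nu} give $c=1/\nu$. Both cases occur for $\tau=(2,1)$ and for $\tau=(1,2)$.

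Hence $[\alpha,\alpha']=\nu\{\alpha,\alpha'\}$ whenever one argument is quadratic or cubic. The remaining elements of $\fh^0\oplus\fh^1$ lie in $\wedge^4(\fg^*\oplus\theta)$, where both brackets vanish. Rescaling the isomorphism by $\nu$ completes the proof.
\end{proof}

\begin{prop}\label{prop:classical}
The set $\pi_0\Sigma(\fL)$ is in bijection with the set of isomorphism classes of formal weak Lie 2-bialgebras. The class corresponding to $\varepsilon$ contains a Maurer--Cartan element $S$ with the following properties:
\begin{itemize}
\item[1)] the weight one part of $S$ is a cocycle representing the weight one part of $\varepsilon$;
\item[2)] $S_2$ is the constant bivector $\phi$ on $L_2=\fg\oplus\theta^*$, up to a universal nonzero factor.
\end{itemize}
\end{prop}

\begin{proof}
We use the familiar argument that purity implies formality. For $a,b\geq1$ put $r=a+b-2$, and define a subcomplex $\Gamma'(a,b)\subset\Gamma(a,b)$ as follows. Take all elements of form degree less than $r$, and the closed elements of form degree $r$. If $r\geq1$, also discard form degree $0$, and in form degree $1$ keep only an $\mathfrak S_a\times\mathfrak S_b$-stable complement of the exact elements. The inclusion is a quasi-isomorphism, since the cohomology of $\Gamma(a,b)$ lies in degree $r$.

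Let $\fL'$ be the part of \eqref{eq:sub} built from these subcomplexes. It is closed under the bracket. Indeed, $\Gamma'(1,1)=\kk\id$, and the corresponding elements act only on $M$ and $N$. For two elements with $r,r'\geq1$, the bracket has form degree between $2$ and $r+r'$, and it is closed in the extreme case $r+r'$.

Sending closed elements of form degree $r$ to their classes, and elements of lower form degree to zero, is a morphism of dg Lie algebras. We obtain quasi-isomorphisms
\[ \fL\longleftarrow\kk[\hbar]e\oplus\fL'\longrightarrow H(\fL). \]
The Goldman--Millson theorem and Proposition \ref{prop:cohomology} give the bijection. The morphism $\fL'\to\fh[\hbar]$ is surjective, so gauge transformations lift, and we may choose $S\in\fL'_+$ mapping to $\varepsilon$ itself. Then 1) holds. Since $\cK_2$ is a point, $S_2$ sees only form degree $0$. In $\fL'$ this degree occurs only in type $(1,1)$, which gives 2).
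\end{proof}

\section{Quantum 2-groups}

\subsection{Definition}

For a weight graded vector space $L$, let $\cO(L)$ be the algebra of series $\sum_{j\geq j_0}f_j$, where $f_j\in\Sym(L^*)[\hbar]$ has weight $j$. An element of $\cO(L)$, or a $\kk[\hbar]$-multilinear operator on it, is called \emph{small} if it is a series of homogeneous terms of weights $j\geq1$. A \emph{star product} on $L$ is an associative product on $\cO(L)$, with unit $1$, which differs from the commutative product by a small operator. Tensor products are completed, so that star products on $L$ and $L'$ give one on $L\oplus L'$.

For $\rho=(1,1,3)$, the algebra $\cO(\fg\oplus\theta^*)$ is simply the algebra of formal power series in $\hbar$ and the coordinates.

Write $X$ and $Y$ for the coordinates on $\fg$ and $\theta^*$. Let $w^0$ be the automorphism of $\cO(\fg\oplus\theta^*)^{\otimes2}$ given by the substitution
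\[ X_1\mapsto X_1,\qquad X_2\mapsto X_1+X_2,\qquad Y_1\mapsto Y_1-Y_2,\qquad Y_2\mapsto Y_2. \]
Sheaves on the abelian 2-group $\theta\xrightarrow{0}\fg$ are modules over the functions on $\fg\oplus\theta^*$, and $w^0$ describes the effect on them of the map $(a,b)\mapsto(a,a+b)$.

\begin{defn}\label{def:quantum}
A quantum 2-group on $(\theta,\fg)$ is a triple $(A,w,u)$, where
\begin{itemize}
\item[1)] $A$ is $\cO(\fg\oplus\theta^*)$ with a star product;
\item[2)] $w$ is an automorphism of $A^{\otimes2}$ with $w-w^0$ small;
\item[3)] $u$ is an element of $A^{\otimes3}$ with $u-1$ small;
\end{itemize}
such that
\begin{align}
w_{23}w_{13}w_{12}&=\Ad(u)\,w_{12}w_{23},\label{eq:pent}\\
w_{34}w_{24}w_{14}(u_{123})\cdot w_{34}(u_{124})\cdot w_{12}(u_{234})&=u_{234}\cdot w_{23}(u_{134})\cdot u_{123}.\label{eq:hex}
\end{align}
For $a\in A^{\otimes2}$ with $a-1$ small, the twist of $(A,w,u)$ by $a$ is $(A,\Ad(a)w,u^a)$, where
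\begin{equation}\label{eq:twist}
u^a=a_{23}\cdot w_{23}(a_{13})\cdot w_{23}w_{13}(a_{12})\cdot u\cdot w_{12}(a_{23})^{-1}\cdot a_{12}^{-1}.
\end{equation}
Two quantum 2-groups are equivalent if an isomorphism $f$, with $f-\id$ small, carries one to a twist of the other.
\end{defn}

In terms of modules, $w$ is an autoequivalence and $u$ is a natural isomorphism. Twisting replaces $w$ by an isomorphic functor.

\begin{ex}
Let $A$ be undeformed and $w=w^0$. For a small map $h\colon\fg^3\to\theta$, the element $u=\exp\langle Y_3,h(X_1,X_2,X_3)\rangle$ satisfies \eqref{eq:hex} exactly when $h$ is a 3-cocycle of the additive group $\fg$. So $u$ contains the associator of a 2-group. More generally, let $h$, $\beta$ and $\eta$ be homotopies of types $(3,1)$, $(2,2)$ and $(1,3)$ in $\fh^1[\hbar]_+$. Substitution shows that
\[ u=\exp\bigl(h(X_1,X_2,X_3;Y_3)+\beta(X_1,X_2;Y_2,Y_3)+\eta(X_1;Y_1,Y_2,Y_3)\bigr) \]
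defines a quantum 2-group.
\end{ex}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
There is a bijection between isomorphism classes of formal weak Lie 2-bialgebras on $(\theta,\fg)$ and equivalence classes of quantum 2-groups on $(\theta,\fg)$.
\end{thm}

\begin{rmk}
The theorem is formal, and it concerns quantum 2-groups in the sense of Definition \ref{def:quantum}. We do not treat convergence, nor the reconstruction from $(A,w,u)$ of a Hopf category with unit and counit.
\end{rmk}

The proof rests on four lemmas. For an operad $\cP$ of Kan complexes, let $[\cK,\cP]$ be the set of homotopy classes of operad morphisms $\cK\to\cP$. For a general simplicial operad we first take the singular complex of the geometric realization, which preserves products.

\begin{lem}\label{lem:invariance}
A morphism of operads that is a weak equivalence in each arity induces a bijection on $[\cK,\cdot\,]$.
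\end{lem}

\begin{proof}
A morphism given in arities less than $n$ determines a map $\partial\cK_n\to\cP_n$, and any extension of it to $\cK_n$ is allowed. So the space of morphisms is the limit of a tower of fibrations, each pulled back from
\[ \operatorname{Map}(\cK_n,\cP_n)\to\operatorname{Map}(\partial\cK_n,\cP_n). \]
Such pullbacks and limits preserve weak equivalences.
\end{proof}

Call a functor $\Phi$, defined on weight graded vector spaces and their isomorphisms, \emph{multiplicative} if it has natural, associative and symmetric products $\Phi(L)\times\Phi(L')\to\Phi(L\oplus L')$. The objects $\Phi(L_n)$ then form an operad.

Our main example is the following 2-groupoid $\cQ(L)$. Its objects are the star products on $L$. Its 1-morphisms are the isomorphisms $f$ with $f-\id$ small. Its 2-morphisms $f\Rightarrow g$ are the elements $u$ with $u-1$ small and $g=\Ad(u)f$. The tensor product makes $\cQ$ multiplicative, and hence also its nerve $\cN\cQ$.

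\begin{lem}\label{lem:unfold}
The set of equivalence classes of quantum 2-groups is $[\cK,\cN\cQ(L_\bullet)]$.
\end{lem}

\begin{proof}
We use the standard description of maps into the nerve of a 2-groupoid \cite{BH,MS}. This nerve is a Kan complex with no homotopy groups above dimension $2$. Up to homotopy, also relative to a subcomplex, a map from a polyhedral complex into it is a labeling of the vertices, edges and 2-faces by objects, 1-morphisms and 2-morphisms, such that the boundary of each 3-face commutes. We apply this to the successive extensions in the proof of Lemma \ref{lem:invariance}.

In arity $2$ we choose a star product $A$ on $L_2$, with coordinates $X=x_2-x_1$ and $Y=y_1-y_2$. Number the vertices of each binary tree from left to right. The tree then identifies $L_n$ with $L_2^{n-1}$, and its label with $A^{\otimes(n-1)}$. For $n=3$, the trees $\circ_1$ and $\circ_2$ give the coordinates
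\[ (x_2-x_1,\,y_1-y_2;\ x_3-x_1,\,y_2-y_3)\quad\text{and}\quad(x_2-x_1,\,y_1-y_3;\ x_3-x_2,\,y_2-y_3). \]
These differ by the substitution $w^0$. So a label of the edge $\cK_3$ is an automorphism $w$ as in Definition \ref{def:quantum}. In higher arities, the edge that rotates the vertices $i<j$ carries $w_{ij}$. A label of the pentagon $\cK_4$ is therefore an element $u$ satisfying \eqref{eq:pent}.

The boundary of $\cK_5$ consists of six pentagons and three squares. The squares are products of edges, so they commute strictly. The two hemispheres are the two ways of rewriting
\[ w_{34}w_{24}w_{14}w_{23}w_{13}w_{12}\quad\text{as}\quad w_{12}w_{23}w_{34}. \]
One applies \eqref{eq:pent} to the triples $123$, $124$, $234$, and the other to $234$, $134$, $123$. The resulting 2-morphisms are the two sides of \eqref{eq:hex}. Higher cells give no further choices or conditions.

In the same way, a homotopy labels $\cK_2\times\Delta^1$ by an isomorphism $f$ and $\cK_3\times\Delta^1$ by an element $a$. The only condition comes from the prism $\cK_4\times\Delta^1$, and it is \eqref{eq:twist}.
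\end{proof}

Let $\fc(L)$ be the dg Lie algebra spanned by the weight homogeneous normalized Hochschild cochains of $\Sym(L^*)[\hbar]$ over $\kk[\hbar]$. A $p$-simplex of $\Sigma(\fc(L))$ has components in form degrees $0$, $1$ and $2$. It is a curved dg algebra $(\star,\nabla,F)$ over $\Omega_p$. Thus $\star$ is a family of star products, the connection $\nabla$ is a derivation of $\star$, and the 2-form $F$ satisfies $\nabla^2=[F,\cdot]_\star$ and $\nabla F=0$. The tensor product over $\Omega_p$,
\begin{equation}\label{eq:tensor}
(\star\otimes\star',\ \ \nabla\otimes1+1\otimes\nabla',\ \ F\otimes1+1\otimes F'),
\end{equation}
makes $\Sigma(\fc(L))$ a multiplicative functor of $L$. The next lemma is the comparison theorem of \cite{BGNT}. We repeat the argument in order to keep track of products.

\begin{lem}\label{lem:nerve}
The multiplicative functors $\Sigma(\fc(L))$ and $\cN\cQ(L)$ are connected by multiplicative weak equivalences.
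\end{lem}

\begin{proof}
Let $\cQ_p(L)$ be the Deligne 2-groupoid \cite{Ge} of $\fl=(\Omega_p\otimes\fc(L))_+$. Its objects are the triples $(\star,\nabla,F)$. Its 1-morphisms are the elements of $\exp\fl^0$. They are pairs $(f,\beta)$, where $f$ is a family of isomorphisms and $\beta$ is a small $\cO(L)$-valued 1-form. The form $\beta$ changes $(\nabla,F)$ into $(\nabla+[\beta,\cdot]_\star,\,F+\nabla\beta+\beta\star\beta)$. The 2-morphisms are the families of units $u\in\exp_\star\fl^{-1}$.

The formulas \eqref{eq:tensor}, $(f\otimes f',\,\beta\otimes1+1\otimes\beta')$ and $u\otimes u'$ make $\cQ_p$ multiplicative, compatibly with the simplicial structure in $p$. We have $\cQ_0=\cQ$. Including the objects, and including the constant families, gives multiplicative maps
\[ \Sigma(\fc(L))\longrightarrow\operatorname{diag}\cN\cQ_\bullet(L)\longleftarrow\cN\cQ(L). \]

A $q$-simplex of $\cN\cQ_p$ is freely determined by its vertex $0$, its edges $0i$ and its triangles $0ij$. So for fixed $q$, the simplicial set $\cN_q\cQ_\bullet(L)$ is the product of $\Sigma(\fc(L))$ with copies of the parts of degree $0$ and $-1$ of $(\Omega_\bullet\otimes\fc(L))_+$. These factors are contractible, because each simplicial vector space $\Omega^k_\bullet$ is. Hence the first map is a weak equivalence.

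For the second map, it suffices to show that $\cQ_0\to\cQ_p$ is an equivalence for each $p$. It is bijective on $\pi_0$ by the Goldman--Millson theorem. At an object $\star$ of $\cQ_0$, the groups $\pi_1$ and $\pi_2$ of $\cQ_p$ are the exponentials of $H^0$ and $H^{-1}$ of $\fl$, with the differential twisted by $\star$. By the Poincar\'e lemma these do not depend on $p$.
\end{proof}

We now recall Kontsevich's theorem \cite{Ko}. There is a $GL(L)$-equivariant $L_\infty$ morphism $\mathcal U\colon\ft(L)\to\fc(L)$ whose linear term is the Hochschild--Kostant--Rosenberg quasi-isomorphism. Equivariance implies that it preserves weights. The $m$-cochain in $\mathcal U_n$ is a sum over graphs with $n$ aerial and $m$ ground vertices. Polyvector fields are placed at the aerial vertices, and each edge differentiates its target.

The coefficient of a graph is an absolutely convergent integral of a product of angle forms, one for each edge. It is taken over the space $C_{n,m}$ of configurations of $n$ points in the upper half plane and $m$ ordered points on the real line, modulo real translations and dilations. This space has dimension $2n+m-2$. The cochains obtained are normalized: if a ground vertex receives no edge, the integrand is pulled back from $C_{n,m-1}$ and so vanishes.

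\begin{lem}\label{lem:kontsevich}
The weak equivalence $\mathcal U_*\colon\Sigma(\ft(L))\to\Sigma(\fc(L))$ is multiplicative, where the product on the source is addition.
\end{lem}

\begin{proof}
Let $\gamma$ and $\gamma'$ be $p$-simplices of $\Sigma(\ft(L))$ and $\Sigma(\ft(L'))$. Expand
\[ \mathcal U_*(\gamma+\gamma')=\sum_{k\geq1}\frac1{k!}\,\mathcal U_k(\gamma+\gamma',\dots,\gamma+\gamma'). \]
Each aerial vertex carries either $\gamma$ or $\gamma'$. An edge between vertices of different kinds gives zero, since $\gamma$ and $\gamma'$ involve different variables. So a contributing graph is the union of a graph with $n$ vertices $\gamma$ and a graph with $n'$ vertices $\gamma'$, sharing only the $m$ ground vertices. Its integrand is pulled back along
\begin{equation}\label{eq:forget}
C_{n+n',m}\longrightarrow C_{n,m}\times C_{n',m}\qquad(n,n'\geq1).
\end{equation}
The result has total degree $1$, so it has form degree $2-m$. In particular $m\leq2$.

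If $m<2$, the dimension of the target of \eqref{eq:forget} is smaller than that of the source by $2-m$. The integral therefore vanishes. Only graphs with $n=0$ or $n'=0$ remain, so the connection and the curvature are additive.

If $m=2$, only the bivector parts of $\gamma$ and $\gamma'$ contribute. Fix the ground points at $0$ and $1$. Then \eqref{eq:forget} is an open embedding whose complement has measure zero. By Fubini's theorem, the coefficient of the graph is the product of the coefficients of its two parts. The $\binom{n+n'}{n}$ ways of distributing the labels turn $1/(n+n')!$ into $1/(n!\,n'!)$. Hence the star product is $\star\otimes\star'$. This proves that $\mathcal U_*(\gamma+\gamma')$ is given by \eqref{eq:tensor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:invariance}--\ref{lem:kontsevich}, the set of equivalence classes of quantum 2-groups is
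\[ [\cK,\cN\cQ(L_\bullet)]\cong[\cK,\Sigma(\fc(L_\bullet))]\cong[\cK,\Sigma(\ft(L_\bullet))]. \]
A map $\cK_n\to\Sigma(\ft(L_n))$ is a Maurer--Cartan element $S_n$ of $(\Omega(\cK_n)\otimes\ft(L_n))_+$. These maps form an operad morphism exactly when \eqref{eq:facet} holds. So operad morphisms are the Maurer--Cartan elements of $\fL_+$.

Likewise, homotopies are the Maurer--Cartan elements of $\fL^I_+$, where $\fL^I$ is defined like $\fL$ with $\cK_n\times\Delta^1$ in place of $\cK_n$. A gauge equivalence gives a homotopy through the map $\Omega_1\otimes\fL\to\fL^I$. Conversely, the inclusion $\fL\to\fL^I$ is a quasi-isomorphism, as one sees on the kernels of the tower in the proof of Lemma \ref{lem:integration}. The two evaluations $\fL^I\to\fL$ are left inverses of it, so they induce the same map on gauge classes. Thus homotopic morphisms are gauge equivalent.

We conclude that $[\cK,\Sigma(\ft(L_\bullet))]=\pi_0\Sigma(\fL)$. The theorem now follows from Proposition \ref{prop:classical}.
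\end{proof}

The classical limit of a quantum 2-group can be read off directly. Take $\rho=(1,-2,3)$. By the Hochschild--Kostant--Rosenberg theorem we may assume, after an isomorphism, that the weight one term of the star product is a bivector field on $L_2$. Consider the weight one part of the condition that $w$ is multiplicative. Its skew part says that this bivector field is a cocycle for $\delta$. Its symmetric part says that the weight one term of $w$ is a vector field on $L_3$. The weight one term of $u$ is a function on $L_4$. By \eqref{eq:pent} and \eqref{eq:hex}, these last two are also cocycles.

By Lemma \ref{lem:integration} and Proposition \ref{prop:cohomology}, the three cocycles, taken with the signs given by the orientations of the $\cK_n$, define an element of weight one in $\fh^1[\hbar]$. Its value at $\hbar=1$ is the \emph{classical limit} of $(A,w,u)$. The commutator of $A$ gives $\phi$, the quadratic terms of $w$ give the brackets and actions, and the quartic terms of $u$ give the homotopies.

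\begin{cor}\label{cor:limit}
The classical limit of a quantum 2-group is a weak Lie 2-bialgebra, and it depends only on the equivalence class. Every weak Lie 2-bialgebra is the classical limit of a quantum 2-group.
\end{cor}

\begin{proof}
Modulo weights at least $2$, all our dg Lie algebras are abelian. There $\mathcal U$ is the Hochschild--Kostant--Rosenberg map, and the equivalence of Lemma \ref{lem:nerve} is given by integration over simplices. So by Proposition \ref{prop:classical}, the classical limit of the quantum 2-group corresponding to a formal solution is the weight one part of that solution, evaluated at $\hbar=1$. This part is unchanged by isomorphisms. Its bracket with itself is the weight two part of the equation, and so it vanishes.

Conversely, let $\varepsilon$ be a weak Lie 2-bialgebra. In the notation of Remark \ref{rmk:weights}, put
\[ \varepsilon_\hbar=\varepsilon_{(1)}+\hbar\,\varepsilon_{(2)}+\hbar^2\varepsilon_{(3)}. \]
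The number $b-1$ is additive under the big bracket, so $\{\varepsilon_\hbar,\varepsilon_\hbar\}=0$. Since $\varepsilon_\hbar$ has weight one, the corresponding quantum 2-group has classical limit $\varepsilon$.
\end{proof}

\begin{cor}\label{cor:weyl}
Let $\rho$ be arbitrary, and let $(A,w,u)$ correspond to a formal weak Lie 2-bialgebra with differential $\phi$. Then $A$ is isomorphic to the completed Weyl algebra generated by $\fg^*$ and $\theta$, with relations
\[ [\xi,\xi']=0,\qquad[v,v']=0,\qquad[v,\xi]=\langle\xi,\phi(v)\rangle\qquad(\xi,\xi'\in\fg^*,\ v,v'\in\theta). \]
In particular, $A$ is commutative if and only if $\phi=0$.
\end{cor}

\begin{proof}
Choose $S$ as in Proposition \ref{prop:classical}. The algebra $A$ is isomorphic to the Kontsevich quantization of $S_2$. As $S_2$ is constant, this is the Moyal product. The universal factor is removed by rescaling the generators.
\end{proof}

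In these relations $\theta$ acts on $\fg$ by translations through $\phi$. So $A$ is a completion of the enveloping algebra of the Lie algebroid that presents the quotient stack $[\fg/\theta]$.

\begin{ex}
Consider the string Lie 2-bialgebra of \cite{CSX1}, attached to a semisimple Lie algebra $\fg$ and an element of $\fg$. Here $\theta=\kk$, $\phi=0$, and the homotopy of type $(3,1)$ is the Cartan 3-cocycle. Its quantization has a commutative algebra $A$ by Corollary \ref{cor:weyl}. By Corollary \ref{cor:limit}, no equivalent quantum 2-group has $u=1$.

At the other extreme, any Lie bialgebra $\fg$ gives a strict Lie 2-bialgebra $\phi+\mu$ with $\theta=\fg$, $\phi=\id$ and $\mu$ cubic \cite{CSX1}. For $\rho=(1,1,3)$, the element $\hbar\phi+\mu$ is a formal weak Lie 2-bialgebra. It yields a solution of \eqref{eq:pent} and \eqref{eq:hex} in the formal Weyl algebra with $[Y_i,X^j]=\hbar\delta_i^j$.
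\end{ex}

\end{document}
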